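\documentclass[11pt]{article}
\usepackage{algorithm,algpseudocode,amsmath,amssymb,amsthm,fullpage,enumitem}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Po}{\mathcal{P}_{\Omega}}
\newcommand{\PG}{\mathcal{P}_{\Gamma}}
\newcommand{\PT}{\mathcal{P}_{\mathbb{T}}}
\newcommand{\Pp}{\mathcal{P}_{\perp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\Ls}{L^{\star}}
\newcommand{\Ss}{S^{\star}}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\re}{\mathsf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Robust Tensor Completion with Adversarial Outliers\\ at the Computational Threshold}
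\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider robust tensor completion (RTC). A $\mu$-incoherent tensor of order $k\geq3$, side length $n$ and multilinear rank $r$ is sampled at random, and an adversary who has seen the sample overwrites part of it. Known polynomial-time guarantees for exact recovery either need far more than $n^{k/2}$ entries or do not allow such outliers. We prove that one semidefinite program recovers the tensor exactly from $O((\mu rn)^{k/2}\log n)$ entries, for $\mu r\leq n^{1/(k+6)}$, when a fraction $c/(\mu r)^{k-1}$ of the observations in every slice is corrupted. The core of the tensor is arbitrary, the condition number plays no role, and the recovery is stable under dense noise. The outlier fraction is optimal up to a constant. The sample size is optimal up to a factor $n^{o(1)}$ among polynomial-time algorithms, under the standard hardness conjecture for planted noisy $k$-XOR. With unlimited running time, $O(n\log n)$ entries suffice for bounded $\mu r$.
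\end{abstract}

\section{Introduction}

An incoherent matrix of low rank can be recovered exactly from a few random entries \cite{CR09}, and the optimal sample size $O(\mu rn\log n)$ has recently been reached \cite{Hariri26,Yan26}. Such a matrix can also be separated from sparse outliers \cite{CSPW11,CLMW11}. Robust matrix completion asks for both at once \cite{YPCC16,CGJ17}. For that problem, Wang and Wei \cite{WW24} analyze a thresholded projection method without sample splitting and without any randomness assumption on the outliers. They need $O(\kappa^4\mu^3r^3n\log n)$ entries and an outlier fraction $O(\kappa^{-2}\mu^{-2}r^{-2})$ per row and column, where $\kappa$ is the condition number. They name robust tensor completion as a direction for future work.

Tensors bring a computational barrier that matrices do not have. A tensor of order $k$ and bounded rank has $O(n)$ parameters, but polynomial-time completion is believed to require about $n^{k/2}$ entries, at least in the presence of noise \cite{BM16}. For even $k$ and clean data, this size is attained by unfolding the tensor into a square matrix \cite{MHWG14}. For $k=3$, Barak and Moitra \cite{BM16} obtained approximate recovery by a semidefinite program. Exact recovery by semidefinite programming followed for tensors with orthogonal \cite{PS17} or random \cite{KP20} components. Nonconvex methods with spectral initialization handle more general tensors, at a cost polynomial in the condition number \cite{XY19,LM20,CLPC22,TMPTC22,WCW23}.

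This paper is about robust tensor completion (RTC). The aim is to recover $\Ls\in(\mathbb{R}^n)^{\otimes k}$ from
\begin{equation}\label{eq:model}
M_\omega=\Ls_\omega+\Ss_\omega+N_\omega,\qquad \omega\in\Omega\subseteq[n]^k .
\end{equation}
Here $\Omega$ is random, $\Ss$ holds sparse outliers that may be chosen after $\Omega$ is revealed, and $N$ is dense noise, which is zero in the exact recovery problem.

Existing robust guarantees are far from the size $n^{k/2}$. Minimizing the nuclear norms of the one-mode unfoldings \cite{HMGW15} needs about $rn^2\log^2n$ entries when $k=3$. The methods in \cite{DTMC22,CCHN23} assume access to the whole tensor, and the tubal rank model of \cite{JN17} already has order $n^2$ parameters. The usual routes to $n^{k/2}$, in turn, are fragile. The standard spectral initialization uses the off-diagonal part of the Gram matrix of an unfolding, so it sees only those observations that share a fiber with another observation. For $k=3$ these make up roughly a fraction $n^{-1/2}$ of the sample, and an adversary can overwrite all of them. Likewise, a row of a square unfolding contains very few observations, so entire rows can be overwritten and the matrix theorems do not apply.

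\subsection{Main Contributions}

We show that robustness to an adversary is available at the same sample size $n^{k/2}$, and we determine how many outliers can be tolerated.
\begin{enumerate}
\item For every order $k\geq3$, a semidefinite program solves RTC exactly from $O((\mu rn)^{k/2}\log n)$ entries, plus terms of lower order in $n$, with an outlier fraction $c/(\mu r)^{k-1}$ in every slice (Theorem~\ref{thm:main}). For bounded $\mu r$ this is a constant fraction of the data. We know of no earlier polynomial-time exact recovery theorem for adversarial outliers near this sample size, even for tensors of order three and rank two.
\item Both requirements are essentially the best possible (Theorem~\ref{thm:lower}). An outlier fraction $2/(\mu r)^{k-1}$ destroys identifiability. A polynomial saving over $(\mu rn)^{k/2}$ entries would solve planted noisy $k$-XOR below its conjectured threshold. This second barrier is computational: with unlimited time, $O((\mu r)^{3k-3}n\log n)$ entries suffice (Theorem~\ref{thm:stat}).
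\end{enumerate}
The upper and lower bounds on the sample size match for $\mu r\leq n^{1/(k+6)}$. For larger ranks our lower-order terms can dominate, and we do not claim optimality there.

The proof uses neither a dual certificate nor leave-one-out sequences. It has three ingredients.
\begin{itemize}
\item We add linear matrix inequalities expressing incoherence to the semidefinite form of the nuclear norm. They bound the error entry by entry, so that the outliers can be handled deterministically. This is a tractable counterpart of the incoherent tensor norms of Yuan and Zhang \cite{YZ17}, whose decomposition of the tensor space we also use.
\item For odd $k$ we use the Cauchy--Schwarz relaxation of \cite{BM16,PS17} with a different objective: the nuclear norm of a realigned moment matrix, plus a small multiple of its trace. The choice is suggested by the realignment criterion for entanglement \cite{CW03} and by Pisier's operator Hilbert space \cite{Pisier96}. It yields the sharp power of $\mu r$. We never need the relaxation to equal the tensor nuclear norm at $\Ls$, which is why the core can be arbitrary.
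\item We prove one inequality about $\Omega$ that holds for all candidate tensors at once and does not mention the outliers. Their dependence on $\Omega$ is therefore harmless.
\end{itemize}

\subsection{Assumptions and Notations}

The order $k\geq3$ is fixed and $n\geq 2$. The letters $C,C_0,C_1,\dots$ denote positive constants that depend only on $k$, and $C$ may change from line to line. A \emph{slice} is a set $\{\omega\in[n]^k:\omega_a=i\}$, where $a\in[k]$ is a mode and $i\in[n]$. For $J\subseteq[k]$, the unfolding $X_{(J)}$ is the matrix with rows indexed by $\omega_J$ and columns indexed by $\omega_{J^c}$. Let $P_a$ be the orthogonal projector onto the column space of $\Ls_{(\{a\})}$.

\medskip\noindent\textbf{Assumption 1.} The tensor $\Ls$ is fixed, has multilinear rank at most $r$, and is $\mu$-incoherent with $1\leq\mu\leq n/r$:
$$
\operatorname{rank}(P_a)\leq r,\qquad \|P_ae_i\|_2^2\leq\frac{\mu r}{n}\qquad\text{for all }a\in[k],\ i\in[n].
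$$
We abbreviate $\nu:=\mu r$ and $\rho:=\mu r/n$.

\medskip\noindent\textbf{Assumption 2.} The indicators $\delta_\omega$ of the events $\{\omega\in\Omega\}$ are independent with mean $p$.

\medskip\noindent\textbf{Assumption 3.} The support $\Omega_{\Ss}\subseteq\Omega$ of $\Ss$ has at most $\alpha pn^{k-1}$ elements in each slice.

\medskip\noindent\textbf{Remark 1.} These are the tensor versions of the assumptions in \cite{WW24}. A slice contains about $pn^{k-1}$ observations, so $\alpha$ is the fraction of them that may be corrupted. A bound per slice is needed, because a slice that is entirely overwritten cannot be restored. The positions, signs and magnitudes of the outliers may depend on $\Omega$ and $\Ls$ in any way.

\medskip
We write $\|\cdot\|_1$, $\|\cdot\|_\fro$ and $\|\cdot\|_\infty$ for the entrywise $\ell_1$, $\ell_2$ and $\ell_\infty$ norms. For matrices, $\|\cdot\|_2$, $\|\cdot\|_*$ and $\|\cdot\|_{S_t}$ are the spectral, nuclear and Schatten $t$-norms. The entrywise product is $\circ$, and $x_+:=\max\{x,0\}$. The map $\PG$ sets the entries outside $\Gamma$ to zero. We put $P_a^\perp:=I-P_a$ and $P_J:=\bigotimes_{a\in J}P_a$. An operator given on some of the modes acts as the identity on the others. Assumption 1 implies $\|P_Je_j\|_2\leq\rho^{|J|/2}$ for all $j\in[n]^J$.

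\section{Semidefinite RTC with Adversarial Outliers}

\subsection{Algorithm and Main Result}

Let $q:=\lfloor k/2\rfloor$. A \emph{split} is a pair $\pi=(J,K)$ of disjoint subsets of $[k]$ of size $q$. When $k$ is odd, one mode $a_0$ is left over, and we call it the pivot. Once a split is fixed, we write $\omega=(i,j,l)$ with $i=\omega_{a_0}$, $j=\omega_J$ and $l=\omega_K$. When $k$ is even, $i$ is a dummy index with a single value. Fixing one of the three indices of a tensor $X$ gives the matrices $X_{i::}$, $X_{:j:}$ and $X_{::l}$.

Let $J$ be any nonempty set of modes, and let $B\succeq0$ be indexed by $[n]^J$. Denote by $B[a,i]$ its principal submatrix on the indices whose coordinate $a$ equals $i$, viewed as a matrix indexed by $[n]^{J\setminus\{a\}}$. We call $B$ \emph{flat} if
\begin{equation}\label{eq:flat}
B[a,i]\preceq\rho\sum_{i'=1}^nB[a,i']\qquad\text{for all }a\in J,\ i\in[n].
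\end{equation}
Adding flatness to the semidefinite form of the nuclear norm gives
$$
\cN_J(X):=\min\left\{\frac{\tr A+\tr B}{2}\ :\ \begin{bmatrix}A&X_{(J)}\\X_{(J)}^T&B\end{bmatrix}\succeq0,\ \ A,B\text{ flat}\right\}.
$$
For a split $\pi=(J,K)$, set
$$
\cF_\pi(X):=\min\left\{\cN_J(X')+\cN_K(X'')\ :\ X'+X''=X\right\}.
$$
For even $k$ let $\cG_\pi:=0$. For odd $k$ let
$$
\cG_\pi(X):=\min\left\{\tr A+\|B^{\re}\|_*+\frac{\tr B}{\sqrt\nu}\ :\ \begin{bmatrix}A&X_{(\{a_0\})}\\X_{(\{a_0\})}^T&B\end{bmatrix}\succeq0,\ \ B\text{ flat}\right\},
$$
where the \emph{realignment} of $B$ is given by $B^{\re}_{(j,j'),(l,l')}:=B_{(j,l),(j',l')}$. Large multiples of the identity are feasible and the objectives control the traces, so all these minima are finite and attained. Each of the three functions is a seminorm. Our regularizer and objective are
$$
\cR(X):=\sum_\pi\big(\cF_\pi(X)+\cG_\pi(X)\big),\qquad \Phi(X):=\cR(X)+\lambda\|\Po(X-M)\|_1 .
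$$

\begin{algorithm}[ht]
\caption{Semidefinite RTC}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\Omega$, $\Po(M)$, the parameters $p$ and $\nu=\mu r$, and an accuracy $\varepsilon\geq0$.
\State Set $\lambda=C_{\rm pen}\,\rho^{k/2}/p$.
\State Return any $\widehat L$ with $\Phi(\widehat L)\leq\min_X\Phi(X)+\lambda\varepsilon$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There are positive constants $C_{\rm pen}$, $C_{\rm sample}$ and $c_{\rm outlier}$, depending only on $k$, with the following property. Let Assumptions 1 and 2 hold, and suppose that
\begin{equation}\label{eq:sample}
pn^k\geq C_{\rm sample}\left((\mu rn)^{k/2}+(\mu r)^{k+1}n^{(k-1)/2}+(\mu r)^{3k-3}n\right)\log n,
\qquad
\alpha\leq\frac{c_{\rm outlier}}{(\mu r)^{k-1}} .
\end{equation}
Then with probability at least $1-n^{-10}$ over $\Omega$, simultaneously for all $\Ss$ obeying Assumption 3, all $N$ and all $\varepsilon\geq0$, every output of Alg.~\ref{alg} satisfies
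\begin{equation}\label{eq:error}
\|\widehat L-\Ls\|_1\leq\frac{C(\mu r)^{k-1}}{p}\big(\|\Po(N)\|_1+\varepsilon\big).
\end{equation}
In particular, if $N=0$ then $\Ls$ is the unique minimizer of $\Phi$.
\end{theorem}

\noindent\textbf{Remark 2.} The first term in \eqref{eq:sample} is the largest when $\nu^{k+2}\leq n$ and $\nu^{5k-6}\leq n^{k-2}$. Both hold if $\nu\leq n^{1/(k+6)}$. For $k=3$ the conditions become
$$
pn^3\geq C\left((\mu rn)^{3/2}+(\mu r)^6n\right)\log n,\qquad \alpha\leq c_{\rm outlier}/(\mu r)^2 .
$$
For comparison, the leading term in \cite{TMPTC22}, with bounded $\mu$ and no outliers, is $r^{5/2}\kappa^3n^{3/2}\log^3n$. The bounds in \cite{PS17,KP20}, also without outliers, are linear in $r$ for their narrower classes of tensors. Dividing \eqref{eq:error} by $n^k$ bounds the mean absolute error by the mean absolute noise, with a factor that does not grow with $n$.

\medskip\noindent\textbf{Remark 3.} Minimizing $\Phi$ is a semidefinite program of size $n^{O(k)}$. At the cost of constants we may take $\mu\geq2$ to be an integer. Multiples of the identity then satisfy \eqref{eq:flat} strictly. Comparison with $X=0$ bounds all variables polynomially in $n$ and $\lambda\|\Po(M)\|_1$. Hence, for $\varepsilon>0$, the ellipsoid method \cite{GLS88} implements Alg.~\ref{alg} in time polynomial in $n^k$, the bit length of the input, and $\log(1/\varepsilon)$.

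\subsection{Optimality}

In the \emph{planted noisy $k$-XOR} problem in dimension $m$, vectors $x^{(1)},\dots,x^{(k)}\in\{\pm1\}^m$ are drawn uniformly. Each entry of $x^{(1)}\otimes\dots\otimes x^{(k)}$ is revealed independently with probability $p$, and each revealed sign is flipped independently with a constant probability, the noise rate. The task is to recover the tensor. This is the $k$-partite form of sparse learning parity with noise. It is widely conjectured that no polynomial-time algorithm succeeds with constant probability when $p=m^{-k/2-\epsilon_0}$, for any fixed $\epsilon_0>0$ and any fixed positive noise rate; see \cite{Alekhnovich03,FPV18,BHLM25}. The link between XOR problems and tensor completion is due to \cite{BM16}; see also \cite{BBTV24}. Part (b) below adapts it to track $\mu r$.

\begin{theorem}\label{thm:lower}
Suppose that $m:=n/(\mu r)$ is an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
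\item Let $\alpha\geq2/(\mu r)^{k-1}$ and $p\geq C\rho^{k-1}\log n$. There are two distinct tensors obeying Assumption 1 such that, with probability at least $1-n^{-10}$, outliers obeying Assumption 3 make their observations identical.
\item Fix $\epsilon_0\in(0,1/2)$ and $c_0\in(0,1)$. Suppose an algorithm recovers $\Ls$ with probability at least $3/4$ whenever $N=0$ and Assumptions 1--3 hold with $p=\rho^{k/2+\epsilon_0}$ and $\alpha=c_0/(\mu r)^{k-1}$. Then one call to it, with $n^{O(k)}$ further operations, solves planted noisy $k$-XOR in dimension $m$ with $p=m^{-k/2-\epsilon_0}$ and noise rate $c_0/2$. The success probability is at least $3/4-o(1)$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

The reduction runs in time polynomial in $m$ when $\mu r\leq n^{1-\Omega(1)}$. The next result shows that the first two terms of \eqref{eq:sample} are needed only for the sake of efficiency.

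\begin{theorem}\label{thm:stat}
Suppose that in Alg.~\ref{alg} both $X$ and $\widehat L$ are restricted to tensors of multilinear rank at most $r$. Then Theorem~\ref{thm:main} holds with the sampling condition relaxed to $pn^k\geq C_{\rm sample}(\mu r)^{3k-3}n\log n$.
\end{theorem}

For bounded $\mu r$ this is the right order, since order $n\log n$ random entries are needed to meet every slice.

\section{Proof Outline}\label{sec:outline}

For $V\subseteq[k]$ define
$$
\Pi_V:=\bigotimes_{a\in V}P_a^\perp\otimes\bigotimes_{a\notin V}P_a,\qquad
\PT:=\sum_{|V|\leq1}\Pi_V,\qquad \Pp:=\sum_{|V|\geq2}\Pi_V .
$$
The $\Pi_V$ are mutually orthogonal projectors that sum to the identity, and $\Pi_\emptyset\Ls=\Ls$. Let $\TT$ be the range of $\PT$. Since $P_{[k]\setminus\{a\}}=\Pi_\emptyset+\Pi_{\{a\}}$, we have
\begin{equation}\label{eq:PT}
\PT=\sum_{a=1}^kP_{[k]\setminus\{a\}}-(k-1)\Pi_\emptyset,\qquad \dim\TT\leq kn\nu^{k-1}.
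\end{equation}

Given a candidate $X$, we measure the two parts of the error $H=X-\Ls$ in different ways. The part $\Pp H=\Pp X$ is measured by the \emph{excess}
$$
\eta(X):=\cR(X)-\cR(\Pi_\emptyset X),
$$
which is positively homogeneous. To state what it controls, define for $u\in\mathbb{R}_+^n$ the tensor
$$
w(u)_\omega:=\rho^{k/2-1}\sum_{a<a'}u_{\omega_a}u_{\omega_{a'}} .
$$
For a tensor $Z$, let $s(Z)$ be the largest sum of $Z_\omega^2$ over a slice. For odd $k$ and a split $\pi$, let $\Xi_\pi(Z)$ be the matrix with entries
$$
\Xi_\pi(Z)_{(j,j'),(l,l')}:=\mathbf{1}\{(j,l)\neq(j',l')\}\sum_iZ_{ijl}Z_{ij'l'} .
$$
The following lemma is proved in Appendix~\ref{sec:proof_excess}.

\begin{lemma}\label{lem:excess}
Every tensor $X$ has $\eta(X)\geq0$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $u\in\mathbb{R}_+^n$ with $\|u\|_2^2\leq C_0\eta(X)$ and $|(\Pp X)_\omega|\leq w(u)_\omega$ for all $\omega$.
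\item If $(J,K)$ is a split and $V$ meets both $J$ and $K$, then for all $Z$,
$$
|\langle Z,\Pi_VX\rangle|\leq\eta(X)\max\left\{\|(\Pi_VZ)_{(J)}\|_2,\ \|(\Pi_VZ)_{(K)}\|_2\right\}.
$$
\item If $k$ is odd and $\pi$ is a split, then for all $Z$,
$$
|\langle Z,\Pi_{[k]}X\rangle|\leq\eta(X)\left(\|\Xi_\pi(Z)\|_2+(4\rho)^{k-2}\sqrt\nu\,s(Z)\right)^{1/2}.
$$
\end{enumerate}
\end{lemma}

The part $\PT H$ is measured by testing it against tensors that are well spread. For a split $\pi$ and a tensor $G$, put $g_{ij}:=\sum_lG_{ijl}^2$ and $h_{il}:=\sum_jG_{ijl}^2$. Define the norm
\begin{equation}\label{eq:profile}
[G]_\pi:=\max\left\{\frac{\|G\|_\infty}{\rho^{k/2}},\ \max_j\Big(\rho^{-k}\sum_ig_{ij}^2\Big)^{1/4},\ \max_l\Big(\rho^{-k}\sum_ih_{il}^2\Big)^{1/4}\right\}
\end{equation}
and the seminorm
$$
\|H\|_\diamond:=\max_\pi\ \max\{\langle G,H\rangle\ :\ G\in\TT,\ [G]_\pi\leq1\}.
$$
Clearly $\|H\|_\diamond=\|\PT H\|_\diamond$. The total error of $X$ is
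$$
\Delta(X):=\|X-\Ls\|_\diamond+\eta(X).
$$
The next two lemmas limit what a candidate can gain from the regularizer and from fitting the outliers. Both are deterministic. They are proved in Appendices~\ref{sec:proof_core} and~\ref{sec:proof_outlier}.

\begin{lemma}\label{lem:core}
Every tensor $H$ satisfies $\cR(\Pi_\emptyset H)\leq C_1\|H\|_\diamond$.
\end{lemma}

\begin{lemma}\label{lem:outlier}
If $\Gamma\subseteq[n]^k$ has at most $d$ elements in each slice, then every tensor $X$ satisfies
$$
\|\PG(X-\Ls)\|_1\leq C_2\,d\,\rho^{k/2-1}\Delta(X).
$$
\end{lemma}

The main work is to show that the sample detects $\|H\|_\diamond$. Set
\begin{equation}\label{eq:zeta}
\zeta_0:=\frac{\nu^{2k-2}\rho^{k-1}\log n}{p},\qquad
\zeta:=\zeta_0+\frac{\left(\rho^{k/2}+\nu\rho^kn^{(k-1)/2}\right)\log n}{p}.
\end{equation}
The sampling condition in \eqref{eq:sample} says exactly that $\zeta\leq1/C_{\rm sample}$.

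\begin{theorem}\label{thm:key}
Let Assumptions 1 and 2 hold with $\zeta\leq1$. With probability at least $1-n^{-10}$, all tensors $X$ satisfy
$$
\|X-\Ls\|_\diamond\leq\frac{4\rho^{k/2}}{p}\|\Po(X-\Ls)\|_1+C_3\,\zeta^{1/3}\Delta(X).
$$
\end{theorem}

The main theorem follows quickly from these statements.

\begin{proof}[{\normalfont\textbf{Proof of Theorem~\ref{thm:main}}}]
Take $C_{\rm pen}:=4(C_1+1)$ and work on the event of Theorem~\ref{thm:key}. Fix $X$, and write $H=X-\Ls$ and $\Gamma=\Omega_{\Ss}$. Since $\Pi_\emptyset X=\Ls+\Pi_\emptyset H$, Lemma~\ref{lem:core} gives
$$
\cR(X)-\cR(\Ls)\geq\eta(X)-C_1\|H\|_\diamond .
$$
The triangle inequality, applied on $\Gamma$ and on $\Omega\setminus\Gamma$, gives
$$
\|\Po(X-M)\|_1-\|\Po(\Ls-M)\|_1\geq\|\Po(H)\|_1-2\|\PG(H)\|_1-2\|\Po(N)\|_1 .
$$
By Theorem~\ref{thm:key}, and by Lemma~\ref{lem:outlier} with $d=\alpha pn^{k-1}$,
\begin{align*}
\lambda\|\Po(H)\|_1&\geq(C_1+1)\left(\|H\|_\diamond-C_3\zeta^{1/3}\Delta(X)\right),\\
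\lambda\|\PG(H)\|_1&\leq C_{\rm pen}C_2\,\alpha\nu^{k-1}\Delta(X).
\end{align*}
Therefore
\begin{align*}
\Phi(X)-\Phi(\Ls)&\geq\left(1-(C_1+1)C_3\zeta^{1/3}-2C_{\rm pen}C_2\alpha\nu^{k-1}\right)\Delta(X)-2\lambda\|\Po(N)\|_1\\
&\geq\tfrac12\Delta(X)-2\lambda\|\Po(N)\|_1,
\end{align*}
provided that $C_{\rm sample}$ is large and $c_{\rm outlier}$ is small. As $\Phi(\widehat L)\leq\Phi(\Ls)+\lambda\varepsilon$, we obtain $\Delta(\widehat L)\leq2\lambda(2\|\Po(N)\|_1+\varepsilon)$. Finally, apply Lemma~\ref{lem:outlier} with $\Gamma=[n]^k$ and $d=n^{k-1}$. This proves \eqref{eq:error}, because $n^{k-1}\rho^{k/2-1}\lambda=C_{\rm pen}\nu^{k-1}/p$.
\end{proof}

The next two sections prove Theorem~\ref{thm:key}. Section~\ref{sec:rad} treats one test tensor $G$ in expectation. Section~\ref{sec:uniform} treats all test tensors simultaneously.

\section{Rademacher Averages}\label{sec:rad}

{\em Rademacher averages are also the main tool in \textup{\cite{BM16}}. Our estimates differ in two respects:
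\begin{itemize}
\item The tensors are normalized by their excess rather than by their norm. The excess vanishes at $\Ls$, which makes exact recovery possible.
\item The averages carry weights $G$, and the norm \eqref{eq:profile} controls exactly the variances that arise in the leading term.
\end{itemize}}
\noindent
Let $\xi$ be a tensor with independent entries, each equal to $1/p$ or $-1/p$ with probability $p/2$ apiece, and to $0$ otherwise. For a bounded set $\cA$ of tensors, put $\Rad(\cA):=\E\sup_{f\in\cA}|\langle\xi,f\rangle|$. We need the three sets
\begin{gather*}
\cH_0:=\{H_0\in\TT:\|H_0\|_\diamond\leq1\},\qquad \cH_\perp:=\{\Pp X:\eta(X)\leq1\},\\
\cW:=\{w(u):u\in\mathbb{R}^n_+,\ \|u\|_2^2\leq C_0\}.
\end{gather*}
They are bounded, by \eqref{eq:H0inf} below and Lemma~\ref{lem:excess}(a).

\begin{lemma}\label{lem:rad}
Let $G$ be a fixed tensor.
\begin{enumerate}[label=\textup{(\alph*)}]
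\item If $\zeta_0\leq1$ and $\|G\|_\infty\leq\rho^{k/2}$, then $\Rad(G\circ\cH_0)+\Rad(G\circ\cW)\leq C\sqrt{\zeta_0}$.
\item If $\zeta\leq1$ and $[G]_\pi\leq1$ for some split $\pi$, then $\Rad(G\circ\cH_\perp)\leq C\sqrt\zeta$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. Put $Z:=\xi\circ G$ and $\gamma:=\rho^{k/2}/p$. The entries of $Z$ are independent and centered, with
$$
|Z_\omega|\leq\gamma,\qquad \E Z_\omega^2=G_\omega^2/p\leq\rho^k/p .
$$
We apply the matrix Bernstein inequality (Lemma~\ref{lem:bernstein}) repeatedly, each time naming its variance parameter $v$ and its uniform bound $b$.

\medskip\noindent\textbf{Step 1: The Bound For $\cH_0$.} By \eqref{eq:PT}, $\PT\preceq\sum_aP_{[k]\setminus\{a\}}$, so the diagonal entries of $\PT$ are at most $k\rho^{k-1}$. Since $\PT$ is a projector,
\begin{equation}\label{eq:lev}
\|\PT e_\omega\|_\fro^2\leq k\rho^{k-1},\qquad \|\PT e_\omega\|_\infty\leq k\rho^{k-1}.
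\end{equation}
Definition \eqref{eq:profile} gives $[Y]_\pi\leq\nu^{k/4}\rho^{-k/2}\|Y\|_\infty$ for every tensor $Y$. Hence, for $H_0\in\cH_0$,
\begin{equation}\label{eq:H0}
|\langle Y,H_0\rangle|=|\langle\PT Y,H_0\rangle|\leq\nu^{k/4}\rho^{-k/2}\max_\omega|\langle Y,\PT e_\omega\rangle| .
\end{equation}
Taking $Y$ to be a basis tensor shows that
\begin{equation}\label{eq:H0inf}
\|H_0\|_\infty\leq k\nu^{k/4}\rho^{k/2-1}.
\end{equation}
Now take $Y=Z$. The right side of \eqref{eq:H0} is a maximum of $n^k$ scalar sums. By \eqref{eq:lev} they have $v=k\nu^{k/2}\rho^{k-1}/p$ and $b=k\nu^{k/4}\rho^{k-1}/p$. Both are at most $k\zeta_0/\log n$, so $\Rad(G\circ\cH_0)\leq C\sqrt{\zeta_0}$.

\medskip\noindent\textbf{Step 2: The Bound For $\cW$.} We have
$$
\langle Z,w(u)\rangle=\sum_{a<a'}u^T\Big(\rho^{k/2-1}\sum_\omega Z_\omega e_{\omega_a}e_{\omega_{a'}}^T\Big)u .
$$
Each matrix in parentheses has $v=\rho^{k-2}n^{k-1}\rho^k/p=\nu^{k-1}\rho^{k-1}/p$ and $b=\rho^{k-1}/p$. Both are at most $\zeta_0/\log n$, so $\Rad(G\circ\cW)\leq C\sqrt{\zeta_0}$. This proves part (a).

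\medskip\noindent\textbf{Step 3: The Bound For $\cH_\perp$.} It suffices to show, for each $V$ with $|V|\geq2$, that
$$
T_V:=\E\sup_{\eta(X)\leq1}|\langle Z,\Pi_VX\rangle|\leq C\sqrt\zeta .
$$
We use $\gamma\log n\leq\zeta\leq1$ throughout. There are three cases.

\medskip\noindent\textbf{$\bullet$ Bounding $T_V$ for $|V|\leq k-1$ ($k$ odd) or $|V|\leq k-2$ ($k$ even).} Choose a split $(J,K)$, possibly different from $\pi$, with $|V\cap J|=\lceil|V|/2\rceil$ and $|V\cap K|=\lfloor|V|/2\rfloor$. Write $\Pi_V=Q\otimes Q'$, where $Q$ acts on $J$ and $Q'$ acts on $J^c$. A side with $\lceil k/2\rceil$ modes contains a mode outside $V$, and that mode contributes at most $\nu$ to the trace. So $\tr Q$ and $\tr Q'$ are both at most $\nu n^{(k-1)/2}$. Now
$$
(\Pi_VZ)_{(J)}=\sum_\omega Z_\omega(Qe_{\omega_J})(Q'e_{\omega_{J^c}})^T,
$$
and its row variance satisfies
$$
\sum_\omega\E Z_\omega^2\,\|Q'e_{\omega_{J^c}}\|_2^2\,Qe_{\omega_J}e_{\omega_J}^TQ\preceq\frac{\rho^k}{p}(\tr Q')\,Q .
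$$
The column variance is bounded in the same way. We may thus take $v=\nu\rho^kn^{(k-1)/2}/p$ and $b=\gamma$, and the same holds with $K$ in place of $J$. Lemma~\ref{lem:excess}(b) gives $T_V\leq C\sqrt\zeta$.

\medskip\noindent\textbf{$\bullet$ Bounding $T_V$ for $|V|\geq k-1$ ($k$ even).} Use the given split $\pi=(J,K)$. Since $q\geq2$, the set $V$ meets both $J$ and $K$. As $K=J^c$, Lemma~\ref{lem:excess}(b) gives $T_V\leq\E\|Z_{(J)}\|_2$. The condition $[G]_\pi\leq1$ bounds the squared norm of each row and column of $G_{(J)}$ by $\rho^{k/2}$. So $v=b=\gamma$, and $T_V\leq C\sqrt\zeta$.

\medskip\noindent\textbf{$\bullet$ Bounding $T_V$ for $V=[k]$ ($k$ odd).} Use Lemma~\ref{lem:excess}(c) with the given split $\pi$. By Jensen's inequality, it is enough to bound the expectation of each of its two terms by $C\zeta$.

Since $\zeta_0\leq1$, we have $pn^{k-1}\geq\log n$. By Lemma~\ref{lem:bernstein}, the largest number of nonzero entries of $\xi$ in a slice then has expectation at most $Cpn^{k-1}$. Thus
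$$
(4\rho)^{k-2}\sqrt\nu\;\E s(Z)\leq C\rho^{k-2}\sqrt\nu\,\gamma^2pn^{k-1}=C\nu^{k-1/2}\rho^{k-1}/p\leq C\zeta .
$$

For the other term we decouple, as in \cite[Section 6.1]{Vershynin18}. Write
$$
\Xi_\pi(Z)=\sum_{\omega\neq\omega'}Z_\omega Z_{\omega'}E_{\omega\omega'},\qquad E_{\omega\omega'}:=\mathbf{1}\{i=i'\}\,e_je_l^T\otimes e_{j'}e_{l'}^T .
$$
This sum is four times the average, over all $\Lambda\subseteq[n]^k$, of the partial sums with $\omega\in\Lambda$ and $\omega'\notin\Lambda$. Let $Z'$ be an independent copy of $Z$. In a partial sum we can replace $Z_{\omega'}$ by $Z'_{\omega'}$ without changing the law. The result is the conditional expectation of $\sum_{\omega,\omega'}Z_\omega Z'_{\omega'}E_{\omega\omega'}$ given $Z$ on $\Lambda$ and $Z'$ outside $\Lambda$. Hence
$$
\E\|\Xi_\pi(Z)\|_2\leq4\,\E\Big\|\sum_{i,j,l}Z_{ijl}\;e_je_l^T\otimes Z'_{i::}\Big\|_2 .
$$
Condition on $Z'$. The last sum then has independent terms with $b=\gamma\max_i\|Z'_{i::}\|_2$. Its two variance matrices are block diagonal, with blocks $Y_jY_j^T$ and $\widetilde Y_l\widetilde Y_l^T$ respectively, where
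$$
Y_j:=\Big[\sqrt{g_{ij}/p}\;Z'_{i::}\Big]_{i\in[n]},\qquad
\widetilde Y_l:=\Big[\sqrt{h_{il}/p}\;(Z'_{i::})^T\Big]_{i\in[n]}
$$
are horizontal concatenations. Lemma~\ref{lem:bernstein} therefore gives
\begin{equation}\label{eq:chaos}
\E\|\Xi_\pi(Z)\|_2\leq C\sqrt{\log n}\;\E\max_{j,l}\max\{\|Y_j\|_2,\|\widetilde Y_l\|_2\}+C\gamma\log n\;\E\max_i\|Z'_{i::}\|_2 .
\end{equation}

The condition $[G]_\pi\leq1$ implies $g_{ij},h_{il}\leq\rho^{k/2}$. By Cauchy--Schwarz it also implies $\sum_ig_{ij}g_{ij'}\leq\rho^k$. The matrix $Y_j$ has independent entries bounded by $\gamma^{3/2}$. Their variances sum to $\sum_ig_{ij}g_{ij'}/p^2\leq\gamma^2$ along row $j'$, and to $g_{ij}h_{il}/p^2\leq\gamma^2$ along column $(i,l)$. The same holds for $\widetilde Y_l$ with $g$ and $h$ exchanged. So the first expectation on the right of \eqref{eq:chaos} is at most
$$
C\big(\gamma\sqrt{\log n}+\gamma^{3/2}\log n\big)\leq C\gamma\sqrt{\log n}.
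$$
Each $Z'_{i::}$ has $v=b=\gamma$, so the second expectation is at most $C$. We conclude that $\E\|\Xi_\pi(Z)\|_2\leq C\gamma\log n\leq C\zeta$. This completes the proof of Lemma~\ref{lem:rad}.

\section{Truncation and Uniform Bounds}\label{sec:uniform}

{\em Because the outliers depend on $\Omega$, so do the test tensors that they generate. We need a union bound over exponentially many $G$. As in the small-ball method \textup{\cite{KM15}}, we truncate and estimate nonnegative sums from below:
\begin{itemize}
\item For the truncated entries, the concentration is strong enough for the union bound, because the sample size is much larger than $\dim\TT$.
\item For the part above the truncation level, Lemma~\ref{lem:excess}\textup{(a)} gives a bound that does not involve $G$.
\end{itemize}}
\noindent
We now prove Theorem~\ref{thm:key}. For each split $\pi$, choose a $1/2$-net of the unit ball of $(\TT,[\cdot]_\pi)$, in that norm and inside that ball, with at most $5^{\dim\TT}$ elements. Let $\mathcal{E}$ be the union of these nets. It does not depend on $\Omega$, and by \eqref{eq:PT},
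\begin{equation}\label{eq:net}
\log|\mathcal{E}|\leq Cn\nu^{k-1},\qquad \|H\|_\diamond\leq2\max_{G\in\mathcal{E}}\langle G,H\rangle\quad\text{for all }H .
\end{equation}

\medskip\noindent\textbf{Step 1: The Decomposition.} Set $\tau:=\zeta^{-1/3}\rho^{k/2}\nu^{k-2}$. Let $G\in\mathcal{E}$, and let $H=H_0+H_\perp$ with $H_0\in\cH_0$ and $H_\perp\in\cH_\perp$. By Lemma~\ref{lem:excess}(a), there is $w\in\cW$ with $|H_\perp|\leq w$. All operations in this step are entrywise. Define
$$
f^{(1)}:=|G|\circ\min\{|H|,\tau\},\qquad f^{(2)}:=\rho^{k/2}\,(|H_0|-w)_+ .
$$
Since $|G|\leq\rho^{k/2}$ and $|H|\geq|H_0|-w$,
\begin{equation}\label{eq:dominated}
0\leq f^{(1)},f^{(2)}\leq\rho^{k/2}|H| .
\end{equation}
We also have
$$
(|H|-\tau)_+\leq(|H_0|-w)_++(2w-\tau)_+\leq(|H_0|-w)_++w^2/\tau,
$$
and $\|w\|_\fro^2\leq C\rho^{k-2}n^{k-2}=C\nu^{k-2}$. Writing $|H|=\min\{|H|,\tau\}+(|H|-\tau)_+$, we get
$$
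\langle G,H\rangle\leq\|f^{(1)}\|_1+\|f^{(2)}\|_1+C\zeta^{1/3}.
$$
On the other hand, $\langle G,H\rangle=\langle G,H_0\rangle\leq1$. Therefore
\begin{equation}\label{eq:split}
\langle G,H\rangle\leq\min\{\|f^{(1)}\|_1,1\}+\min\{\|f^{(2)}\|_1,1\}+C\zeta^{1/3}.
\end{equation}

\medskip\noindent\textbf{Step 2: The Bound For $f^{(1)}$.} Fix $G\in\mathcal{E}$, and let $\cA_G$ be the set of all $f^{(1)}$ as $H$ ranges over $\cH_0+\cH_\perp$. The entry $f^{(1)}_\omega=\min\{|G_\omega H_\omega|,\tau|G_\omega|\}$ is a $1$-Lipschitz function of $G_\omega H_\omega$ that vanishes at zero. Lemmas~\ref{lem:contraction} and~\ref{lem:rad} give $\Rad(\cA_G)\leq C\sqrt\zeta$.

Apply Lemma~\ref{lem:lower} with $b=\rho^{k/2}\tau$ and $t=\log|\mathcal{E}|+11\log n\leq Cn\nu^{k-1}$. These choices give
\begin{equation}\label{eq:bt}
\frac{bt}{p}\leq C\zeta^{-1/3}\,\frac{\nu^{2k-2}\rho^{k-1}}{p}\leq C\zeta^{2/3}.
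\end{equation}
Take a union bound over $\mathcal{E}$ and use \eqref{eq:dominated}. With probability at least $1-n^{-11}$, for all $G\in\mathcal{E}$ and all $H\in\cH_0+\cH_\perp$,
\begin{equation}\label{eq:f1}
\min\{\|f^{(1)}\|_1,1\}\leq\frac{\rho^{k/2}}{p}\|\Po(H)\|_1+C\zeta^{1/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: The Bound For $f^{(2)}$.} Let $\cA$ be the set of all $f^{(2)}$ with $H_0\in\cH_0$ and $w\in\cW$. Since $w\geq0$,
$$
(|H_0|-w)_+=(H_0-w)_++(-H_0-w)_+ .
$$
Apply Lemma~\ref{lem:contraction} to each term, and then Lemma~\ref{lem:rad}(a) with the constant tensor $G=\rho^{k/2}$. This gives $\Rad(\cA)\leq C\sqrt{\zeta_0}$. By \eqref{eq:H0inf}, Lemma~\ref{lem:lower} applies with $b=k\nu^{k/4}\rho^{k-1}$ and $t=11\log n$, for which $bt/p\leq C\zeta_0$. So with probability at least $1-n^{-11}$, for all $H$ and $w$ as in Step 1,
\begin{equation}\label{eq:f2}
\min\{\|f^{(2)}\|_1,1\}\leq\frac{\rho^{k/2}}{p}\|\Po(H)\|_1+C\sqrt{\zeta_0}.
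\end{equation}

\medskip\noindent\textbf{Step 4: Rescaling.} Combine \eqref{eq:net}, \eqref{eq:split}, \eqref{eq:f1} and \eqref{eq:f2}. With probability at least $1-n^{-10}$,
\begin{equation}\label{eq:normalized}
\|H\|_\diamond\leq\frac{4\rho^{k/2}}{p}\|\Po(H)\|_1+C_3\zeta^{1/3}\qquad\text{for all }H\in\cH_0+\cH_\perp .
\end{equation}
Let $X$ be any tensor. If $\Delta(X)=0$, there is nothing to prove. Otherwise put $H=(X-\Ls)/\Delta(X)$. Then $\PT H\in\cH_0$. Also $\Pp H=\Pp(X/\Delta(X))\in\cH_\perp$, because $\eta$ is positively homogeneous. Multiplying \eqref{eq:normalized} by $\Delta(X)$ proves Theorem~\ref{thm:key}.

\section{Conclusion}

An incoherent tensor of low multilinear rank can be completed exactly in polynomial time at the conjectured computational threshold, even when an adversary corrupts an order-optimal fraction of every slice. Two questions remain. The first is whether the lower-order terms in \eqref{eq:sample} can be removed, which would make the result sharp for all ranks. The second is whether a fast iterative method, such as the one analyzed for matrices in \cite{WW24}, can achieve the same guarantee. Our semidefinite program is too large for practical use, and a fast method would need an initialization that an adversary cannot erase.

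\appendix

\section{Useful Lemmas and Supplementary Proofs}

\subsection{Useful Lemmas}

The first lemma is the expectation bound of \cite[Theorem 6.1.1]{Tropp15}, applied to a block diagonal matrix.

\begin{lemma}\label{lem:bernstein}
Consider at most $n^k$ random matrices $Y^{(s)}=\sum_\omega Y^{(s)}_\omega$, each with at most $n^k$ rows and columns. Suppose that the families $(Y^{(s)}_\omega)_s$ are independent over $\omega$, that $\E Y^{(s)}_\omega=0$ and $\|Y^{(s)}_\omega\|_2\leq b$, and that for every $s$,
$$
\Big\|\sum_\omega\E\,Y^{(s)}_\omega(Y^{(s)}_\omega)^T\Big\|_2\leq v,\qquad \Big\|\sum_\omega\E\,(Y^{(s)}_\omega)^TY^{(s)}_\omega\Big\|_2\leq v .
$$
Then $\E\max_s\|Y^{(s)}\|_2\leq C(\sqrt{v\log n}+b\log n)$.
\end{lemma}

The second is the contraction principle \cite[Theorem 4.12]{LT91}, applied conditionally on the support of $\xi$.

\begin{lemma}\label{lem:contraction}
Let $\cA$ be a bounded set of tensors. If the functions $\varphi_\omega:\mathbb{R}\to\mathbb{R}$ are $1$-Lipschitz and vanish at zero, then
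$$
\Rad\big(\{(\varphi_\omega(f_\omega))_\omega:f\in\cA\}\big)\leq2\,\Rad(\cA).
$$
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\cA$ be a fixed set of tensors with entries in $[0,b]$, and let $t>0$. With probability at least $1-e^{-t}$, all $f\in\cA$ satisfy
$$
\min\{\|f\|_1,1\}\leq\frac1p\|\Po(f)\|_1+C\left(\Rad(\cA)+\sqrt{bt/p}+bt/p\right).
$$
If $\cA$ has a single element, the term $\Rad(\cA)$ can be omitted.
\end{lemma}

\begin{proof}
Replace each $f$ by $\bar f=f/\max\{\|f\|_1,1\}$ and add the zero tensor to the set. This does not increase $\Rad$. We have $\|\bar f\|_1=\min\{\|f\|_1,1\}$ and $\bar f\leq f$. So it suffices to bound
$$
\Sigma:=\sup_f\sum_\omega(1-\delta_\omega/p)\bar f_\omega\geq0 .
$$
The summands are independent, centered and bounded in absolute value by $b':=b/p$. For each $f$, their total variance is at most $\|\bar f\|_\fro^2/p\leq b'$. Symmetrization gives $\E\Sigma\leq2\Rad(\cA)$. Talagrand's inequality, in the form of \cite[Theorem 1.1]{KR05}, gives
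$$
\mathbb{P}\{\Sigma\geq\E\Sigma+x\}\leq\exp\left(-\frac{x^2}{2b'+4b'\,\E\Sigma+3b'x}\right).
$$
Hence $\Sigma\leq2\,\E\Sigma+C(\sqrt{b't}+b't)$ with probability at least $1-e^{-t}$. For a single $f$, use the scalar Bernstein inequality instead.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $B\succeq0$ be indexed by $[n]^J$, where $J$ is any nonempty set of modes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $P_JBP_J$ is flat.
\item Suppose $B$ is flat. Let $Q=\bigotimes_{a'\in J}Q_{a'}$ with $Q_{a'}\in\{P_{a'},P_{a'}^\perp\}$, and suppose $Q_a=P_a^\perp$ for some $a\in J$. Then there is $\beta\in\mathbb{R}^n_+$ with
$$
\|\beta\|_1\leq\tr((I-P_J)B),\qquad (QBQ)_{jj}\leq(4\rho)^{|J|-1}\beta_{j_a}\quad\text{for all }j\in[n]^J .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Flatness in one mode says that $\langle B,e_ie_i^T\otimes E\rangle\leq\rho\langle B,I\otimes E\rangle$ for all $i$ and all $E\succeq0$ on the other modes. Part (a) follows from $P_ae_ie_i^TP_a\preceq\rho P_a$.

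For (b), both choices of $Q_{a'}$ satisfy $Q_{a'}e_ie_i^TQ_{a'}\preceq2e_ie_i^T+2\rho I$. Flatness then gives
$$
\langle B,Q_{a'}e_ie_i^TQ_{a'}\otimes E\rangle\leq4\rho\,\langle B,I\otimes E\rangle .
$$
Apply this in turn to each mode $a'\neq a$ in
$(QBQ)_{jj}=\langle B,\bigotimes_{a'}Q_{a'}e_{j_{a'}}e_{j_{a'}}^TQ_{a'}\rangle$.
The entrywise bound follows with $\beta_i:=\langle B,P_a^\perp e_ie_i^TP_a^\perp\otimes I\rangle$. Finally, $\|\beta\|_1=\langle B,P_a^\perp\otimes I\rangle\leq\langle B,I-P_J\rangle$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $\pi=(J,K)$ be a split and suppose $G=P_{J^c}G$. If $\|G_{:j:}\|_{S_4}\leq\theta\rho^{q/2}$ and $\|G_{::l}\|_{S_4}\leq\theta\rho^{q/2}$ for all $j$ and $l$, then $[G]_\pi\leq\theta$.
\end{lemma}

\begin{proof}
Since $G=P_{J^c}G$, we have $|G_{ijl}|\leq\rho^{(k-q)/2}\|G_{:j:}\|_2\leq\theta\rho^{k/2}$. For even $k$, the matrices $G_{:j:}$ and $G_{::l}$ are single rows and $q/2=k/4$. The other two bounds in \eqref{eq:profile} are then the hypotheses.

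Let $k$ be odd and write $P=P_{a_0}$. For $x\in\mathbb{R}^n$,
$$
\|P\diag(x)P\|_\fro^2=\sum_{i,i'}x_ix_{i'}P_{ii'}^2\leq\sum_ix_i^2\sum_{i'}P_{ii'}^2\leq\rho\|x\|_2^2 .
$$
The matrix $F:=G_{:j:}G_{:j:}^T$ satisfies $F=PFP$, $F_{ii}=g_{ij}$ and $\|F\|_\fro\leq\theta^2\rho^q$. Hence
$$
\Big(\sum_ig_{ij}^2\Big)^{1/2}=\max_{\|x\|_2=1}\langle F,P\diag(x)P\rangle\leq\theta^2\rho^{q+1/2}=\theta^2\rho^{k/2}.
$$
The same argument applies to $h_{il}$.
\end{proof}

\subsection{Proof for Lemma~\ref{lem:excess}}\label{sec:proof_excess}

We first show that every summand of $\cR$ makes a nonnegative contribution to $\eta(X)$. Each contribution is then at most $\eta(X)$.

Let $X=X'+X''$ be optimal for $\cF_\pi(X)$, and let $(A,B)$ be optimal for $\cN_J(X')$. Conjugate the block matrix by $\diag(P_J,P_{J^c})$. By Lemma~\ref{lem:flat}(a), the result is feasible for $\cN_J(\Pi_\emptyset X')$. The objective has dropped by
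$$
\eta':=\tfrac12\tr((I-P_J)A)+\tfrac12\tr((I-P_{J^c})B)\geq0 .
$$
Define $\eta''$ in the same way from $X''$ and $K$. Then
\begin{equation}\label{eq:dropF}
\cF_\pi(X)-\cF_\pi(\Pi_\emptyset X)\geq\eta'+\eta''\geq0 .
\end{equation}

For odd $k$, let $(\widetilde A,\widetilde B)$ be optimal for $\cG_\pi(X)$. Put $Q_J:=\bigotimes_{a\in J}P_a^\perp$, define $Q_K$ likewise, and set
$$
A_\perp:=P_{a_0}^\perp\widetilde AP_{a_0}^\perp,\qquad B_\parallel:=P_{J\cup K}\widetilde BP_{J\cup K},\qquad B_\perp:=(Q_J\otimes Q_K)\widetilde B(Q_J\otimes Q_K).
$$
The pair $(P_{a_0}\widetilde AP_{a_0},B_\parallel)$ is feasible for $\cG_\pi(\Pi_\emptyset X)$. By the definition of realignment,
$$
B_\parallel^{\re}=(P_J\otimes P_J)\widetilde B^{\re}(P_K\otimes P_K),\qquad
B_\perp^{\re}=(Q_J\otimes Q_J)\widetilde B^{\re}(Q_K\otimes Q_K).
$$
The two left projectors are orthogonal to each other, and so are the two right projectors. Thus $\|B_\parallel^{\re}\|_*+\|B_\perp^{\re}\|_*\leq\|\widetilde B^{\re}\|_*$, and
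\begin{equation}\label{eq:dropG}
\cG_\pi(X)-\cG_\pi(\Pi_\emptyset X)\geq\tr A_\perp+\|B_\perp^{\re}\|_*+\nu^{-1/2}\tr((I-P_{J\cup K})\widetilde B)\geq0 .
\end{equation}
This proves $\eta(X)\geq0$.

\medskip\noindent\textbf{Parts (a) and (b).} Let $a\in V\cap J$ and $a'\in V\cap K$. Write $\Pi_V=Q\otimes Q'$, with $Q$ on $J$ and $Q'$ on $J^c$. Then $Q\preceq I-P_J$, $Q'\preceq I-P_{J^c}$, and
\begin{equation}\label{eq:block}
\begin{bmatrix}QAQ&(\Pi_VX')_{(J)}\\(\Pi_VX')_{(J)}^T&Q'BQ'\end{bmatrix}\succeq0 .
\end{equation}
The nuclear norm of the off-diagonal block is at most half the trace of this matrix. So $\|(\Pi_VX')_{(J)}\|_*\leq\eta'$, and likewise $\|(\Pi_VX'')_{(K)}\|_*\leq\eta''$. Together with \eqref{eq:dropF}, this proves (b).

Next, use the $2\times2$ principal minors of \eqref{eq:block} and Lemma~\ref{lem:flat}(b). They give $\beta,\beta'\in\mathbb{R}^n_+$ with
$$
|(\Pi_VX')_\omega|\leq(4\rho)^{k/2-1}\sqrt{\beta_{\omega_a}\beta'_{\omega_{a'}}},\qquad \|\beta\|_1+\|\beta'\|_1\leq2\eta'\leq2\eta(X).
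$$
The same kind of bound holds for $X''$. Every $V$ with $|V|\geq2$ meets both parts of some split, so $\Pp X$ is a sum of at most $2^{k+1}$ tensors bounded in this way. Let $\bar\beta$ be the sum of all the vectors $\beta,\beta'$ that occur. Then (a) holds with $u_i:=(2^{2k-1}\bar\beta_i)^{1/2}$.

\medskip\noindent\textbf{Part (c).} The block matrix with diagonal blocks $A_\perp,B_\perp$ and off-diagonal block $(\Pi_{[k]}X)_{(\{a_0\})}$ is positive semidefinite. So these blocks equal $F_1F_1^T$, $F_2F_2^T$ and $F_1F_2^T$ for some matrices $F_1,F_2$. By Cauchy--Schwarz,
\begin{align*}
\langle Z,\Pi_{[k]}X\rangle^2&\leq\|F_1\|_\fro^2\,\|Z_{(\{a_0\})}F_2\|_\fro^2\\
&=\tr A_\perp\cdot\Big(\langle\Xi_\pi(Z),B_\perp^{\re}\rangle+\sum_{i,j,l}Z_{ijl}^2\,(B_\perp)_{(j,l),(j,l)}\Big).
\end{align*}
By \eqref{eq:dropG}, both $\tr A_\perp$ and $\|B_\perp^{\re}\|_*$ are at most $\eta(X)$. Apply Lemma~\ref{lem:flat}(b) to $\widetilde B$, which has $k-1$ modes. It bounds the last sum by $(4\rho)^{k-2}s(Z)\|\beta\|_1$, and $\|\beta\|_1\leq\sqrt\nu\,\eta(X)$ by \eqref{eq:dropG}. This proves (c).\qed

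\subsection{Proof for Lemma~\ref{lem:core}}\label{sec:proof_core}

Fix a split $\pi=(J,K)$. Let $\mathcal{Q}$ be $\cF_\pi$ or, for odd $k$, $\cG_\pi$. By the Hahn--Banach theorem, there is $W$ in the range of $\Pi_\emptyset$ with $\langle W,H\rangle=\mathcal{Q}(\Pi_\emptyset H)$ and $\langle W,X\rangle\leq\mathcal{Q}(X)$ for all $X$ in that range. We claim that $[W]_\pi\leq3$. Since $W\in\TT$, the claim gives $\mathcal{Q}(\Pi_\emptyset H)\leq3\|H\|_\diamond$, and summation proves the lemma.

Let $y$ be a unit vector in the range of $P_J$. Let $Y=(Y_{il})$ be a matrix in the range of $P_{J^c}$ with $\|Y\|_{S_{4/3}}=1$. Consider the tensor $X_{ijl}=y_jY_{il}$. We show that $\mathcal{Q}(X)\leq3$. All matrices chosen below are flat by Lemma~\ref{lem:flat}(a).

For $\cF_\pi$, take $A=yy^T$ and $B=\operatorname{vec}(Y)\operatorname{vec}(Y)^T$. Then $\cF_\pi(X)\leq\cN_J(X)\leq(1+\|Y\|_\fro^2)/2\leq1$.

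For $\cG_\pi$, take a singular value decomposition $Y=\sum_t\sigma_tx_tz_t^T$. It has at most $\nu$ terms, and $\sum_t\sigma_t^{4/3}=1$. Summing the outer products of the stacked vectors $(\sigma_t^{2/3}x_t,\ \sigma_t^{1/3}y\otimes z_t)$ gives a feasible block matrix with
$$
A=\sum_t\sigma_t^{4/3}x_tx_t^T,\qquad B=yy^T\otimes\sum_t\sigma_t^{2/3}z_tz_t^T .
$$
Here $\tr A=1$. The matrix $B^{\re}$ has rank one, with norm $(\sum_t\sigma_t^{4/3})^{1/2}=1$. By Cauchy--Schwarz, $\tr B=\sum_t\sigma_t^{2/3}\leq\sqrt\nu$. Hence $\cG_\pi(X)\leq3$.

The matrix $\sum_jy_jW_{:j:}$ lies in the range of $P_{J^c}$. So does the matrix that attains its norm in the duality of $S_4$ and $S_{4/3}$, because it has the same singular vectors. It follows that $\|\sum_jy_jW_{:j:}\|_{S_4}\leq3$. Taking $y$ proportional to $P_Je_j$ gives $\|W_{:j:}\|_{S_4}\leq3\rho^{q/2}$. Exchanging $J$ and $K$ gives $\|W_{::l}\|_{S_4}\leq3\rho^{q/2}$. The claim now follows from Lemma~\ref{lem:sections}.\qed

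\subsection{Proof for Lemma~\ref{lem:outlier}}\label{sec:proof_outlier}

Put $H=X-\Ls$ and $\theta:=d\rho^{k/2-1}$. By Cauchy--Schwarz and the bound on slices,
\begin{equation}\label{eq:degree}
\sum_{\omega\in\Gamma}|x_{\omega_a}y_{\omega_{a'}}|\leq d\,\|x\|_2\|y\|_2\qquad\text{for all }x,y\in\mathbb{R}^n .
\end{equation}
With Lemma~\ref{lem:excess}(a), this gives $\|\PG(\Pp H)\|_1\leq C\theta\,\eta(X)$.

For the other part, write $\|\PG(\PT H)\|_1=\langle\PT\Psi,H\rangle$, where $\Psi$ is supported on $\Gamma$ and $\|\Psi\|_\infty\leq1$. Fix a mode $a$, a split $\pi=(J,K)$ with $a\in J$, and a mode $a'\in K$. Put
$$
G:=P_{[k]\setminus\{a\}}\Psi,\qquad G^0:=P_aG=\Pi_\emptyset\Psi .
$$
Both tensors lie in $\TT$. We will show that $[G]_\pi\leq\theta$ and $[G^0]_\pi\leq\theta$. Then \eqref{eq:PT} gives $\langle\PT\Psi,H\rangle\leq(2k-1)\theta\|H\|_\diamond$, which finishes the proof.

Let $D$ be $J$ or $K^c$, so that $a\in D$ and $a'\notin D$. For unit tensors $f$ on the modes $D$ and $f'$ on the modes $D^c$,
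$$
\langle G,f\otimes f'\rangle=\langle\Psi,\ P_{D\setminus\{a\}}f\otimes P_{D^c}f'\rangle .
$$
Let $x_i$ be the Frobenius norm of the $i$-th slice of $f$ in mode $a$. Let $y_i$ be the same quantity for $P_{a'}f'$ in mode $a'$. Then $\|x\|_2,\|y\|_2\leq1$, and incoherence gives
$$
|(P_{D\setminus\{a\}}f)_{\omega_D}|\leq\rho^{(|D|-1)/2}x_{\omega_a},\qquad
|(P_{D^c}f')_{\omega_{D^c}}|\leq\rho^{(k-|D|-1)/2}y_{\omega_{a'}} .
$$
By \eqref{eq:degree}, both $\|G_{(J)}\|_2$ and $\|G_{(K)}\|_2$ are at most $\theta$. The same is then true of $G^0=P_aG$.

Both tensors are fixed by $P_K$, and $G^0$ is also fixed by $P_J$. Therefore $\|G_{::l}\|_\fro$, $\|G^0_{::l}\|_\fro$ and $\|G^0_{:j:}\|_\fro$ are at most $\theta\rho^{q/2}$. The remaining matrices involve only one slice of $\Psi$:
$$
G_{:j:}=\sum_{\omega\in\Gamma:\ \omega_a=j_a}\Psi_\omega\Big(\prod_{a''\in J\setminus\{a\}}(P_{a''})_{j_{a''}\,\omega_{a''}}\Big)P_{J^c}e_{\omega_{J^c}} .
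$$
The entries of each $P_{a''}$ are at most $\rho$ in absolute value. So $\|G_{:j:}\|_\fro\leq d\rho^{q-1}\rho^{(k-q)/2}=\theta\rho^{q/2}$. Both $G$ and $G^0$ are fixed by $P_{J^c}$, and $\|\cdot\|_{S_4}\leq\|\cdot\|_\fro$. Lemma~\ref{lem:sections} now gives the two required bounds.\qed

\subsection{Proof for Theorem~\ref{thm:lower}}

Let $I_1,\dots,I_r\subseteq[n]$ be disjoint sets of size $m$. They exist because $rm=n/\mu\leq n$. Consider
\begin{equation}\label{eq:blocks}
L=\sum_{t=1}^rx_t^{(1)}\otimes\dots\otimes x_t^{(k)},
\end{equation}
where $x_t^{(a)}$ has entries $\pm1$ on $I_t$ and is zero elsewhere. Each $P_a$ then has rank $r$ and diagonal entries at most $1/m=\rho$. So Assumption 1 holds.

\medskip\noindent\textbf{Part (a).} A slice of $L$ has at most $m^{k-1}$ nonzero entries, and $pm^{k-1}\geq C\log n$. By the Chernoff bound, with probability at least $1-n^{-10}$, every slice has at most $2pm^{k-1}\leq\alpha pn^{k-1}$ observed nonzero entries. The adversary may set all of them to zero. The tensors $L$ and $-L$ then give the same observations.

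\medskip\noindent\textbf{Part (b).} Note that $p=\rho^{k/2+\epsilon_0}=m^{-k/2-\epsilon_0}$. Place the revealed entries of the XOR instance in the block $I_1^k$. For $t\geq2$, take all signs in \eqref{eq:blocks} to be $+1$. Every entry outside $I_1^k$ is then known, and we reveal each independently with probability $p$. This produces an instance of \eqref{eq:model} obeying Assumptions 1 and 2, whose outliers are the flipped signs.

The number of flips in a slice that meets $I_1^k$ is binomial with mean $\frac{c_0}{2}pm^{k-1}=\frac{c_0}{2}m^{k/2-1-\epsilon_0}$. The exponent is positive. By the Chernoff bound, with probability $1-o(1)$, each of these $km$ slices has at most $c_0pm^{k-1}=\alpha pn^{k-1}$ flips. On this event Assumption 3 holds, and a correct output contains the planted tensor in the block $I_1^k$.\qed

\subsection{Proof for Theorem~\ref{thm:stat}}

The new sampling condition says that $\zeta_0\leq1/C_{\rm sample}$. The tensor $\Ls$ remains feasible, and the proof of Theorem~\ref{thm:main} needs Theorem~\ref{thm:key} only at $X=\widehat L$. So it suffices to prove \eqref{eq:normalized}, with $\zeta_0$ in place of $\zeta$, on the set $\cH'$ of those $H\in\cH_0+\cH_\perp$ whose multilinear rank is at most $2r$. Repeat Section~\ref{sec:uniform} with $\tau=\zeta_0^{-1/3}\rho^{k/2}\nu^{k-2}$. Only Step 2 used Lemma~\ref{lem:rad}(b), and we replace that step by a union bound.

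By \eqref{eq:H0inf} and Lemma~\ref{lem:excess}(a), every $H\in\cH'$ has $\|H\|_\fro\leq Cn^k$. Such an $H$ is a core with at most $(2r)^k$ entries, multiplied along its modes by $k$ matrices with at most $2r$ orthonormal columns each. Discretize the entries of the core and of these matrices. This shows that $\cH'$ contains an $n^{-2k}$-net in the norm $\|\cdot\|_1$ whose size has logarithm at most $C(nr+r^k)\log n\leq Cn\nu^{k-1}\log n$.

Apply the single-element case of Lemma~\ref{lem:lower} to $f^{(1)}$, for each $G\in\mathcal{E}$ and each $H$ in this net, with $t=Cn\nu^{k-1}\log n$. As in \eqref{eq:bt}, $bt/p\leq C\zeta_0^{2/3}$. So with probability at least $1-n^{-11}$, inequality \eqref{eq:f1} holds on the net, with $\zeta_0$ in place of $\zeta$. The map $H\mapsto f^{(1)}$ is $1$-Lipschitz in $\|\cdot\|_1$. Passing from the net to all of $\cH'$ therefore changes each side of \eqref{eq:f1} by at most $n^{-2k}/p\leq\zeta_0$. Steps 1, 3 and 4 are unchanged.\qed

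\end{document}
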